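# Complete factorization of the numerator of Greene's rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene attached to a finite poset a rational function, defined as a sum over its linear extensions. Boussicault and Féray proved that its numerator factors when a chain disconnects the Hasse diagram, and asked for a necessary and sufficient condition. We determine the factorization for every connected poset. The irreducible factors correspond to the indecomposable summands of the cycle space of the Hasse diagram, equipped with the cycle spaces of the convex subsets. We deduce a polynomial-time irreducibility test and the exact range of validity of Greene's product formula. We also show that the factors need not be numerators of induced subposets.

## 1. Introduction

Let $P$ be a finite connected poset with $n$ elements, and let $\mathcal L(P)$ be its set of linear extensions. Greene's function and its numerator are

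$$\Psi_P=\sum_{w\in\mathcal L(P)}\frac1{(x_{w_1}-x_{w_2})\cdots(x_{w_{n-1}}-x_{w_n})},\qquad N(P)=\Psi_P\prod_{s\lessdot t}(x_s-x_t).$$

The function $N(P)$ is a polynomial, whose degree is the cyclomatic number of the Hasse diagram. This paper describes its decomposition into irreducible factors.

### 1.1. Background

Greene [G] proved that, if the Hasse diagram remains upward planar after adding a bottom and a top element, then

$$\Psi_P=\prod_{y<z}(x_y-x_z)^{\mu(y,z)},\tag{1.1}$$

where $\mu$ is the Möbius function. Boussicault and Féray explained this product by a more general phenomenon: if a chain disconnects the Hasse diagram, then $N(P)$ is the product of the numerators of the resulting regions [BF, Theorem 7.1]. They observed that this condition is not necessary. They asked for a necessary and sufficient one, and whether every factorization comes from subposets [BF, §1.3.2].

Boussicault, Féray, Lascoux and Reiner [BFLR] identified $\Psi_P$ with the Laplace transform of a root cone. They obtained further product formulas from biconnected components and from the operation of closing a notch [BFLR, Corollary 8.3 and Theorem 8.6]. Mészáros [M] derived such formulas from triangulations of root polytopes. In geometric language, $N(P)$ is the adjoint polynomial of the root cone, and Brüser and Weigert [BW] have characterized adjoints by vanishing conditions.

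The factorization results above are sufficient conditions. To our knowledge, no converse was known.

### 1.2. Main results

#### 1.2.1. The irreducible factors

Let $Z$ be the rational cycle space of the Hasse diagram. For a convex subset $Q$, let $Z(Q)$ be the subspace of cycles supported in $Q$. Call a decomposition $Z=W_1\oplus\dots\oplus W_r$ a *splitting* if

$$Z(Q)=\bigoplus_j\bigl(W_j\cap Z(Q)\bigr)\quad\text{for every convex }Q.$$

Our main result (Theorem 6.2) says that a splitting into nonzero pieces which cannot be split further gives a factorization

$$N(P)=f_1\cdots f_r,\qquad \deg f_j=\dim W_j,$$

in which **every $f_j$ is irreducible over $\mathbb C$**. In particular, $N(P)$ is reducible if and only if $Z$ has a nontrivial splitting. This condition can be tested in polynomial time (Corollary 7.1).

#### 1.2.2. A converse to Greene's theorem

Formula (1.1) holds if and only if, for every convex $Q$, the space $Z(Q)$ is spanned by cycles lying in intervals of $Q$ (Theorem 7.3).

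#### 1.2.3. Factors and subposets

For bipartite posets, removing cut vertices and disconnecting edges already gives the complete factorization (Corollary 7.2). In general, a reducible numerator need not be a product of numerators of proper induced subposets (Example 7.4).

### 1.3. Open problems

#### 1.3.1. A graph for each factor

Our factors are constructed inductively. We do not know whether each of them is the numerator of some poset, not necessarily a subposet of $P$.

#### 1.3.2. Toric ideals

The product formulas of [BFLR] lift to Hilbert series. We do not know whether every splitting of $Z$ lifts in this way, or gives a splitting of the toric ideal as studied in [KT].

### 1.4. Outline of the paper

Section 2 introduces the linear algebra, and Section 3 studies the vanishing orders of the divisors of $N(P)$. Section 4 attaches a factor to each summand of $Z$. Section 5 goes the other way and attaches an endomorphism of $Z$ to each factor. The main theorem is proved in Section 6 and applied in Section 7.

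## 2. Graphs, posets and cycle spaces

### 2.1. Definitions and notation

A *graph* is a finite connected directed graph without directed circuits. Multiple edges are allowed. An edge $e$ goes from $\alpha(e)$ to $\omega(e)$, and we put $X_e=x_{\alpha(e)}-x_{\omega(e)}$. A graph $G$ induces a poset $P$ on its vertices, and we set

$$N(G)=\Psi_P\prod_{e\in E_G}X_e.$$

This is a homogeneous polynomial in the differences $x_u-x_v$, with rational coefficients and of degree $|E_G|-n+1$ [BF, §4.2].

We write $\uparrow Y$ and $\downarrow Y$ for the filter and the ideal generated by $Y$, and we drop braces around single vertices. A set $Q$ is *convex* if $Q={\uparrow Q}\cap{\downarrow Q}$. Connectedness refers to the induced subgraph $G[Q]$. The components of a convex set are convex. An element of $Q$ is *extremal* if it is minimal or maximal in $Q$.

If $K$ is connected and convex, shrinking $K$ to a vertex and deleting its inner edges gives a graph $G/K$. We denote the poset of this graph by $P/K$.

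The *cycle space* $Z_G\subset\mathbb Q^{E_G}$ consists of the flows conserved at every vertex. Let $Z_G(Q)$ be the subspace supported on $G[Q]$, and let $g(Q)$ be its dimension. We write $Z_P$, or simply $Z$, for the cycle space of the Hasse diagram.

For a convex set $M$, let $\partial^-M$ be the set of origins of the edges entering $M$, and $\partial^+M$ the set of ends of the edges leaving $M$. For $z\in Z_G$, the total flow entering $M$ equals the total flow leaving it. We call this number $F_M(z)$. Clearly,

$$z\in Z_G(Q)\text{ and }F_M(z)\ne0\quad\Longrightarrow\quad Q\text{ meets both }\partial^-M\text{ and }\partial^+M.\tag{2.1}$$

### 2.2. Systems of subspaces

A *system* on $P$ is a finite-dimensional $\mathbb Q$-vector space $W$ with a subspace $W(Q)$ for each convex $Q$. Morphisms are linear maps respecting these subspaces. We put $d_W(Q)=\dim W(Q)$. A splitting is a direct sum decomposition of the system $Z$.

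We use two standard facts (Krull–Schmidt and Fitting; see [L, §19]).

- A system is a direct sum of indecomposable systems, which are unique up to isomorphism and order.
- The endomorphism ring of an indecomposable system is local, and each endomorphism is invertible or nilpotent.

For $s<t$, let $J_{s,t}$ be the one-dimensional system with $J_{s,t}(Q)\neq0$ exactly when $s,t\in Q$. Each edge of $G$ outside the Hasse diagram closes a cycle with a chain of that diagram. Hence

$$Z_G=Z_P\oplus\bigoplus_eJ_{\alpha(e),\omega(e)},\qquad N(G)=N(P)\prod_eX_e,\tag{2.2}$$

where $e$ runs over these extra edges.

For a function $d$ on convex sets and distinct extremal elements $p,q$ of $Q$, put

$$\Delta_pd(Q)=d(Q)-d(Q\setminus p),\qquad \Delta_{p,q}d(Q)=\Delta_pd(Q)-\Delta_pd(Q\setminus q).$$

If $W$ is a summand of $Z$, then

$$\Delta_{p,q}d_W(Q)=\dim\frac{W(Q)}{W(Q\setminus p)+W(Q\setminus q)}.\tag{2.3}$$

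**Lemma 2.1.** *Suppose that $p$ and $q$ are not adjacent. Record the net flow from $p$ into each component of $Q\setminus\{p,q\}$ adjacent to both $p$ and $q$. This identifies $Z(Q)/\bigl(Z(Q\setminus p)+Z(Q\setminus q)\bigr)$ with the space of functions of sum zero on these components.*

*Proof.* The map is onto and vanishes on both subspaces. Suppose that it vanishes on $z$. Then the part of $z$ on the edges at $p$ can be completed, inside the components, to an element $z'\in Z(Q\setminus q)$. We have $z-z'\in Z(Q\setminus p)$. ∎

## 3. Vanishing orders of the divisors of $N$

### 3.1. Contraction

The next lemma extends the edge contraction formula of [BF, §4.2].

**Lemma 3.1.** *Let $K$ be connected and convex, and substitute $x_y=x_K+\lambda\xi_y$ for $y\in K$. Then*

$$N(G)=\lambda^{g(K)}\bigl(N(G[K])(\xi)\,N(G/K)+O(\lambda)\bigr).$$

*Proof.* The term of a linear extension $w$ has a pole in $\lambda$ of order at most $|K|-1$, with equality exactly when the elements of $K$ are consecutive in $w$. Such extensions correspond to pairs formed by an extension of $G[K]$ and an extension of $G/K$. It remains to multiply by $\prod X_e$. ∎

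By contracting edges of the Hasse diagram and using (2.2), we see inductively that $N(G)\ne0$.

Let $f$ be a divisor of $N(G)$ in $\mathbb C[x]$. It is homogeneous and depends only on the differences of the variables. For $K$ connected and convex, let $d_f(K)$ be the order of $f$ in $\lambda$ under the substitution above. For any convex $Q$, let $d_f(Q)$ be the sum of these numbers over the components of $Q$. Then

$$d_{ff'}=d_f+d_{f'},\qquad d_{N(G)}=g,\qquad d_f(P)=\deg f.$$

By Lemma 3.1, the lowest coefficient of $f$ in $\lambda$ is a product $f^Kf_K$, where $f^K$ divides $N(G[K])$ and $f_K$ divides $N(G/K)$.

**Lemma 3.2.** *Let $Q$ be convex. If $Q\subset K$, then $d_{f^K}(Q)=d_f(Q)$. If $Q\supset K$, then $d_{f_K}(Q/K)=d_f(Q)-d_f(K)$.*

*Proof.* Passing to components, we may consider a connected $Q$ which is contained in $K$, contains $K$, or is disjoint from $K$. Choose a spanning tree inducing trees on both $Q$ and $K$, and take the differences along its edges as coordinates.

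Then $d_f(Q)$ is the least degree, in the coordinates inside $Q$, of a monomial of $f$. The polynomial $f^Kf_K$ is the sum of some of these monomials. So in each claimed equality the left side is at least the right side. Both sides are additive in $f$, and they agree for $N(G)$ by Lemma 3.1. They therefore agree for $f$ and for $N(G)/f$. ∎

### 3.2. Two consequences

**Proposition 3.3.** *For every divisor $f$ of $N(G)$ and distinct extremal elements $p,q$ of a convex set $Q$, we have $\Delta_{p,q}d_f(Q)\ge0$.*

*Proof.* We may assume that $Q$ is connected and, by Lemma 3.2, that $Q=P$. Contract the components of $P\setminus\{p,q\}$ one after another. They remain convex because $p$ and $q$ are extremal. By Lemma 3.2, each contraction subtracts the same number from the four terms of $\Delta_{p,q}d_f(P)$. We may thus assume that every edge meets $p$ or $q$.

Keep one edge from each class of parallel edges to get a graph $G_0$. Then $f$ is a product of some forms $X_e$ and a divisor $f_0$ of $N(G_0)$. A form $X_e$ contributes $1$ if $e$ joins $p$ and $q$, and $0$ otherwise. Since $G_0\setminus p$ and $G_0\setminus q$ are forests, $f_0$ contributes $\deg f_0\ge0$. ∎

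**Corollary 3.4.** *Let $Q\subset Q'$ be convex, and let $v\in Q$ be extremal in $Q'$. If $\Delta_vg(Q)=\Delta_vg(Q')$, then $\Delta_vd_f(Q)=\Delta_vd_f(Q')$.*

*Proof.* One can pass from $Q'$ to $Q$ by removing extremal elements one at a time. By Proposition 3.3, neither $\Delta_vd_f$ nor $\Delta_vd_{N(G)/f}$ increases along the way. Their sum is $\Delta_vg$. ∎

The number $\Delta_vg(Q)$ counts the edges at $v$ in $Q$, minus the components of $Q\setminus v$ that they meet. So the corollary applies whenever $v$ has the same neighbours in $Q$ and $Q'$, grouped into components in the same way. Comparing with $\{v\}$ also shows that $\Delta_vd_f(Q)=0$ if $v$ has at most one edge in $Q$.

## 4. From summands to factors

### 4.1. Statement

Call a system *graphic* if it is isomorphic to a summand of $Z_G$ for some graph $G$ inducing $P$. We use two operations.

*Contracting a cover.* Identify a cover relation $e$ with the set of its two ends. If $W$ is graphic and $W(e)=0$, define a system $W/e$ on $P/e$ by $(W/e)(Q/e)=W(Q)$, where $Q$ is the full preimage of a convex set of $P/e$. This system is graphic, because $Z_G/e=Z_{G/e}$ when $e$ has no parallel edge.

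*Adding an edge.* Let $u,u'$ be incomparable. Let $G^+$ be obtained by adding an edge $\varepsilon$ from $u'$ to $u$, and $G^-$ by adding the opposite edge. Denote their posets by $P^\pm$. Splitting the linear extensions according to the order of $u$ and $u'$, as in [BF, §4.1], gives

$$X_\varepsilon N(G)=N(G^+)-N(G^-).\tag{4.1}$$

Let $\widetilde Z_G$ be the cycle space of $G^+$, viewed as a system on $P$. Convex sets of $P^\pm$ are convex in $P$, and the corresponding restrictions of $\widetilde Z_G$ are $Z_{G^\pm}$.

**Theorem 4.1.** *To each connected poset $P$ and each graphic system $W$ on $P$, one can attach a nonzero homogeneous polynomial $f(P,W)\in\mathbb Q[x]$ of degree $\dim W$. It depends only on the isomorphism class of $W$ and has the following properties.*

1. *$f(P,Z_G)=N(G)$ and $f(P,J_{s,t})=x_s-x_t$. Moreover, $f(P,\cdot)$ turns direct sums into products.*
2. *If $e$ is a cover and $W(e)=0$, then $f(P,W)|_{X_e=0}=f(P/e,W/e)$.*
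3. *If $W\subset Z_G$ is a summand of $\widetilde Z_G$, then $f(P,W)=f(P^+,W)=f(P^-,W)$.*

We use induction on $n$, and then on the number of incomparable pairs. The case $n=1$ is trivial. For the inductive step, let $n\geq2$, let $G$ be the Hasse diagram of $P$, and write $\widetilde Z=\widetilde Z_G$.

Say that a homogeneous polynomial of degree $\dim W$ *fits* a summand $W$ of $Z$ if its restriction to $X_e=0$ is $f(P/e,W/e)$ for every edge $e$. Since $\dim W<|E_G|$, at most one polynomial fits $W$. The point is to prove existence.

### 4.2. Comparing the two orientations

**Lemma 4.2.** *If $W\subset Z$ is a summand of $\widetilde Z$, then $f(P^+,W)=f(P^-,W)$, and this polynomial fits $W$.*

*Proof.* Write $f^\pm=f(P^\pm,W)$. Let $e$ be an edge of $G$ which is still a cover in $P^+$. In $P/e$, either $u'<u$, so that $P^+/e=P/e$, or $u$ and $u'$ are incomparable, so that property (3) applies by induction. In both cases,

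$$f^+|_{X_e=0}=f(P^+/e,W/e)=f(P/e,W/e).\tag{4.2}$$

The same holds for $P^-$.

An edge $e=(s,t)$ fails to be a cover in $P^+$ exactly when $s\le u'$ and $u\le t$. It cannot also fail in $P^-$, since then both $u$ and $u'$ would lie in $[s,t]=\{s,t\}$. By (4.2), it is therefore enough to prove $f^+=f^-$.

Let $\mathcal B$ be the set of edges which fail in $P^+$ or in $P^-$. We bound its size. Take $e=(s,t)\in\mathcal B$, failing in $P^+$ say. The interval $[s,t]$ of $P^+$ is the disjoint union

$$Q_e=[s,u']\cup[u,t]$$

of two intervals of $P$. As $e$ is a cover in $P$, it is the only edge of $G$ between them. So there is a cycle $c_e\in\widetilde Z(Q_e)$ with coefficient $1$ on $e$, whereas all elements of $Z(Q_e)$ vanish on $e$.

Suppose that another edge $(a,b)\in\mathcal B$ lies in $[s,u']$. It can only fail in $P^-$, so $a\le u$ and $b=u'$. The inequalities $s\le a\le u\le t$ then force $a=s$ and $u=t$. The case of $[u,t]$ is dual. Thus $Q_e$ contains a second edge of $\mathcal B$ only if the two edges join $u$ and $u'$ to a common neighbour.

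Discard one edge from each such pair to get $\mathcal B'$. At most $n-2$ edges are discarded. Let $\pi$ be a projection of the system $\widetilde Z$ onto $W$. For $e\in\mathcal B'$, the vector $c_e-\pi c_e$ is $1$ on $e$ and $0$ on the rest of $\mathcal B'$. These vectors are independent in $\ker\pi$. Since $\dim\widetilde Z=|E_G|-n+2$, we get

$$|\mathcal B|\le|\mathcal B'|+n-2\le|E_G|-\dim W.$$

By (4.2), $f^+-f^-$ is divisible by $X_e$ for the at least $\dim W$ edges outside $\mathcal B$. It is also divisible by $X_\varepsilon$, by property (2) and the equality $P^+/\varepsilon=P^-/\varepsilon$. Its degree is at most $\dim W$, so it is zero. ∎

### 4.3. Choosing the new edge

When $u$ and $u'$ form a notch in the sense of [BFLR], the new edge is harmless for every summand. The next lemma finds a pair which is harmless for one of two complementary summands.

**Lemma 4.3.** *Suppose that $Z=W_1\oplus W_2\neq0$. After replacing this splitting by an isomorphic one, there are incomparable elements $u,u'$ such that $W_1$ or $W_2$ is a summand of $\widetilde Z$.*

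*Proof.* Since $G$ is not a tree, some vertex has two lower neighbours. Let $v$ be minimal with this property. Then $\downarrow y$ is a chain for every $y<v$.

Let $r$ be the restriction of flows to the edges entering $v$. The projection $\pi$ onto $W_1$ acts on

$$H=r\bigl(Z(P\setminus P_{>v})\bigr)\simeq Z(P\setminus P_{>v})/Z(P\setminus P_{\ge v}).$$

We first find two edges $e,e'$ entering $v$ such that $e-e'$ either lies outside $H$ or is an eigenvector of $\pi$.

If some element lies below two lower neighbours of $v$, choose a maximal such element $s$. Put $S={\downarrow s}$, and let $u_1,\dots,u_k$ be the lower neighbours of $v$ above $s$. If there is no such element, put $S=\emptyset$ and let $u_1,\dots,u_k$ be all the lower neighbours. In both cases, the chains $\Gamma_i={\downarrow u_i}\setminus S$ are nonempty and disjoint. Write $e_i=(u_i,v)$.

*Case 1: two of the chains are joined by a path in $P\setminus(S\cup P_{\ge v})$.* Take a shortest path joining two different chains, say $\Gamma_i$ and $\Gamma_j$. Close it through $v$ along these chains. The convex hull of the resulting cycle contains no other $u_l$, so $\pi(e_i-e_j)$ vanishes on $e_l$ for $l\ne i,j$.

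If $S\neq\emptyset$, then $e_i-e_j$ also comes from a cycle in $[s,v]$. Hence $\pi(e_i-e_j)$ vanishes on the remaining edges entering $v$ as well. Its coordinates sum to zero, so $e_i-e_j$ is an eigenvector.

*Case 2: there is no such path.* If $S=\emptyset$, then $e_1-e_2\notin H$. Otherwise, let $M$ be the component of $P\setminus(S\cup P_{\ge v})$ containing $\Gamma_1$. Let $c\in Z([s,v])$ be the cycle going up through $\Gamma_1$ and down through $\Gamma_2$. By (2.1), the map $z\mapsto F_M(z)c$ is an idempotent endomorphism of $Z$, so $\mathbb Qc$ is a summand. By Krull–Schmidt, we may change the splitting so that $c$ lies in $W_1$ or $W_2$. Then $e_1-e_2$ is an eigenvector.

Now let $e=(u,v)$ and $e'=(u',v)$ be the edges found. Exchanging $W_1$ and $W_2$ if necessary, assume that $e-e'\notin H$ or $\pi(e-e')=0$. Extend $\pi$ to $\widetilde Z$ by sending the triangle $\tau=\varepsilon+e-e'$ to zero. We must check that it preserves $\widetilde Z(Q)$.

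Write an element of $\widetilde Z(Q)$ as $z+\kappa\tau$ with $z\in Z$. If $\kappa=0$ or $v\in Q$, then $z\in Z(Q)$ and we are done. Otherwise $u,u'\in Q$, and $z$ is supported in the convex set

$$Q'=Q\cup({\uparrow Q}\cap{\downarrow v})\subset P\setminus P_{>v}.$$

Moreover $r(z)=-\kappa(e-e')$. Hence $\pi z$ lies in $Z(Q')$ and vanishes on all edges at $v$.

Every other vertex of $Q'\setminus Q$ has exactly one entering edge and, by convexity, no upper neighbour in $Q$. Conservation of flow, applied from the top down, shows that $\pi z$ vanishes on all edges at these vertices. Thus $\pi z\in Z(Q)$. ∎

### 4.4. End of the proof of Theorem 4.1

If $Z=0$, the polynomial $1$ fits it. Otherwise let $Z=W_1\oplus W_2$. By Lemmas 4.2 and 4.3, one of the summands, say $W_1$, is fitted by $f_1=f(P^\pm,W_1)$.

This polynomial divides both $N(G^+)$ and $N(G^-)$. By property (2), it is not divisible by $X_\varepsilon$. So (4.1) shows that $f_1$ divides $N(P)$. By Lemma 3.1 and induction, $N(P)$ fits $Z$, and consequently $N(P)/f_1$ fits $W_2$.

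Thus every summand $W$ of $Z$ is fitted by a unique polynomial, which we call $f(P,W)$. By uniqueness, this assignment is multiplicative and takes the value $x_s-x_t$ on summands isomorphic to $J_{s,t}$. Using (2.2) and Krull–Schmidt, extend it multiplicatively to all graphic systems. Properties (1) and (2) follow.

It remains to prove (3) for an arbitrary graph $G'$ inducing $P$. We may assume that $W$ is indecomposable and not of the form $J_{s,t}$. As in (2.2), $\widetilde Z_{G'}$ is the direct sum of $\widetilde Z$ and some systems $J_{s,t}$. Since $\operatorname{End}(W)$ is local, the projection to $\widetilde Z$ maps $W$ isomorphically onto a summand. This summand is contained in $Z$, so Lemma 4.2 applies. ∎

**Corollary 4.4.** *For every graphic system $W$, the polynomial $f=f(P,W)$ satisfies $d_f=d_W$.*

*Proof.* This is clear for $J_{s,t}$, so let $W$ be a summand of $Z$. Both functions are additive over components and vanish on single vertices. If a connected convex set contains an edge $e$, apply Lemma 3.2 with $K=e$, property (2), and induction on $n$. ∎

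## 5. From factors to endomorphisms

From now on, $G$ is the Hasse diagram of $P$.

**Theorem 5.1.** *For every divisor $f$ of $N(P)$ in $\mathbb C[x]$, there is an endomorphism $\pi$ of the system $Z$ such that*

$$\operatorname{tr}\bigl(\pi|_{Z(Q)}\bigr)=d_f(Q)\quad\text{for every convex }Q.$$

Write $d=d_f$. We construct $\pi$ as a sum of maps $z\mapsto -F_M(z)w_M$, where the flows $w_M$ have prescribed divergences. These divergences come from $d$ by Möbius inversion.

### 5.1. Local coefficients

Fix $y\in P$. Let $\mathcal M_y$ be the family of nonempty connected sets $M\subset P\setminus P_{\ge y}$ such that all lower neighbours of $M$ outside $M$ lie in $P_{<y}$, and all upper neighbours outside $M$ lie in $P_{\ge y}$. Both $M$ and $M\cup y$ are then convex. Put

$$h_y(M)=\Delta_yd(M\cup y).$$

Let $K\subset P\setminus P_{\ge y}$ be nonempty and connected. The largest member of $\mathcal M_y$ containing $K$ is the component $\overline K$ of $P\setminus P_{\ge y}$ containing it. There is also a smallest member $\widehat K$. To obtain it, first add to $K$ the elements of ${\uparrow K}\cap P_{<y}$. Then add every component of the set of elements incomparable with $y$ which meets or is adjacent to the result.

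By descending induction in $\mathcal M_y$, there are unique numbers $\delta^-(M,y)$ such that

$$\sum_{M\in\mathcal M_y,\ M\supset K}\delta^-(M,y)=h_y(\overline K)-h_y(\widehat K)\tag{5.1}$$

for all such $K$. Set $\delta^-(M,y)=0$ for $M\notin\mathcal M_y$. Define $\delta^+(M,y)$ in the same way for the opposite poset.

**Lemma 5.2.** *For $z\in Z$, we have $\sum_M\delta^\pm(M,y)F_M(z)=0$.*

*Proof.* By duality it suffices to treat $\delta^-$. Let $e$ be an edge entering $P_{\ge y}$, with origin $u$. If $u$ is incomparable with $y$, then $\widehat u$ contains nothing below $y$. If $u<y$, then $e=(u,y)$ because $e$ is a cover, and $u$ is the only element of $\widehat u$ below $y$. In both cases Corollary 3.4 gives

$$h_y(\widehat u)=0.\tag{5.2}$$

Compute each $F_M(z)$ on the edges leaving $M$. By (5.1) and (5.2), the sum becomes $\sum_ez_e\,h_y(\overline{\alpha(e)})$, where $e$ runs over the edges entering $P_{\ge y}$. This is zero, because the total flow leaving each component of $P\setminus P_{\ge y}$ is zero. ∎

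### 5.2. The coefficients are balanced

Call a connected convex set $M$ a *detour* if $\partial^-M$ and $\partial^+M$ are both nonempty. For the other sets $M$, we have $F_M=0$. For a detour, put

$$R_M=\{y\notin M:\ a\le y\le b\ \text{ for all }a\in\partial^-M,\ b\in\partial^+M\}.$$

A chain from $y$ into $M$ passes through $\partial^-M$. It follows that $M\in\mathcal M_y$ if and only if $y\in R_M\setminus\partial^-M$. So the functions $\delta^\pm(M,\cdot)$ are supported on $R_M$.

**Lemma 5.3.** *For each detour $M$ and each component $C$ of $G[R_M]$,*

$$\sum_{y\in C}\delta^-(M,y)=\sum_{y\in C}\delta^+(M,y).$$

*Proof.* Write $R=R_M$, and assume it is nonempty. Let $A$ be the set of maximal elements of $\partial^-M$, and $B$ the set of minimal elements of $\partial^+M$. For a function $\varphi$ on the nonempty subsets of $A$, put

$$\Sigma_A\varphi=\sum_{\emptyset\ne A'\subset A}(-1)^{|A'|-1}\varphi(A').$$

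This operator fixes constants. It kills any function which depends only on $A'\cap A_0$, for a proper subset $A_0$ of $A$, and vanishes when that intersection is empty. Define $\Sigma_B$ similarly.

*Step 1: a formula for $\delta^-$.* For $Y\subset{\downarrow B}$, put

$$U(A',Y)=M\cup({\uparrow A'}\cap{\downarrow Y}).$$

This set is convex. Indeed, the only elements of ${\uparrow A'}\setminus M$ below an element of $M$ are those of $A'$, and dually for $B$.

For $y\in{\downarrow B}\setminus(M\cup A)$, let $\eta_y(A')=\Delta_yd(U(A',y))$ if $y\in{\uparrow A'}$, and let $\eta_y(A')=0$ otherwise. This depends only on $A'\cap{\downarrow y}$. Hence $\Sigma_A\eta_y=0$ unless $y$ lies above all of $A$.

Let $y\in R\setminus A$. A member of $\mathcal M_y$ containing $M$ is strictly larger than $M$ exactly when it meets $A$. Inclusion–exclusion in (5.1) therefore gives

$$\delta^-(M,y)=\Sigma_A\,h_y(\widehat{M\cup A'})-h_y(M)=\Sigma_A\eta_y-h_y(M).\tag{5.3}$$

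The second equality follows from Corollary 3.4.

Suppose that $A\subset{\downarrow Y}$. Build $U(A',Y)$ from $M\cup A'$ by adding the missing vertices in increasing order. When $y$ is added, its lower neighbours lie in the connected set $U(A',y)\setminus y$. By Corollary 3.4,

$$d(U(A',Y))=d(M\cup A')+\sum_{y\in{\downarrow Y}\setminus(M\cup A)}\eta_y(A').\tag{5.4}$$

*Step 2: the sum over all of $R$.* We have

$$\sum_{y\in R\setminus A}h_y(M)=\Sigma_B\,d(M\cup B')-d(M).$$

For $|B|=1$ this is the definition, as only the element of $B$ is adjacent to $M$ from above in $R$. For $|B|\ge2$, the left side is zero. So is the right side, because Corollary 3.4 gives $d(M\cup B')-d(M)=\sum_{b\in B'}\Delta_bd(M\cup b)$.

Now take $Y=B'$ in (5.4) and apply $\Sigma_A\Sigma_B$. Only the terms with $y\in R$ survive. With (5.3), we obtain

$$\sum_{y\in R}\delta^-(M,y)=\Sigma_A\Sigma_B\,d(U(A',B'))-\Sigma_A\,d(M\cup A')-\Sigma_B\,d(M\cup B')+d(M).$$

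The right side is unchanged when the order is reversed. Therefore

$$\sum_{y\in R}\bigl(\delta^-(M,y)-\delta^+(M,y)\bigr)=0.\tag{5.5}$$

*Step 3: $A$ or $B$ is a singleton.* If $A=\{a\}$, every element of $R\setminus B$ is joined to $a$ by a chain in $R$. The dual statement holds if $B=\{b\}$. So $R$ is connected, and (5.5) suffices, unless $A=\{a\}$, $B=\{b\}$ and $R$ consists of the two nonadjacent vertices $a,b$.

In that last case, all lower neighbours of $b$ in $U(a,b)$ lie in $M$. Corollary 3.4 and (5.3) give $\delta^-(M,b)=0$. Dually $\delta^+(M,a)=0$, so all the coefficients vanish.

*Step 4: $|A|,|B|\ge2$.* Now no element of $R$ is comparable with an element of $M$. The elements of $\downarrow C$ above all of $A$ are exactly those of $C$. Put $D_C(A')={\uparrow A'}\cap{\downarrow C}$. Taking $Y=C$ in (5.4) gives

$$\sum_{y\in C}\delta^-(M,y)=\Sigma_A\,d\bigl(M\cup D_C(A')\bigr)-\Sigma_A\,d(M\cup A').$$

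The difference $d(M\cup D_C(A'))-d(D_C(A'))$ does not depend on $C$. To see this, add the vertices of $M$ in increasing order, both to $D_C(A')$ and to ${\uparrow A'}\cap{\downarrow R}$. These two sets are connected and attached to $M$ only through $A'$. Corollary 3.4 therefore applies at every step.

Next, build $D_C(A')$ from $C$ by adding vertices in decreasing order. By Corollary 3.4, the increment at $y$ is $\Delta_yd\bigl(C\cup({\uparrow y}\cap{\downarrow C})\bigr)$, which does not depend on $A'$. The vertex $y$ occurs exactly when $A'$ meets the proper subset $A\cap{\downarrow y}$ of $A$. Hence $\Sigma_A\,d(D_C(A'))=d(C)$.

Thus $\sum_{y\in C}\delta^-(M,y)-d(C)$ is independent of $C$. The same is true for $\delta^+$. So the sum of $\delta^--\delta^+$ has the same value on every component, and this value is zero by (5.5). ∎

### 5.3. Proof of Theorem 5.1

By Lemma 5.3, for each detour $M$ we can choose a rational flow $w_M$ on $G[R_M]$ whose inflow minus outflow at $y$ is $\delta^-(M,y)-\delta^+(M,y)$. Define

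$$\pi(z)=-\sum_MF_M(z)\,w_M.$$

Lemma 5.2 shows that $\pi(z)\in Z$. If $z\in Z(Q)$ and $F_M(z)\ne0$, then $R_M\subset Q$ by (2.1) and convexity. So $\pi$ is an endomorphism of the system.

We compute the trace by induction on $|Q|$. We may assume that $Q$ is connected and $|Q|\ge2$. Some extremal $v\in Q$ has connected complement $K=Q\setminus v$: in a leaf block of $G[Q]$, take a source or a sink which is not a cut vertex. The construction is self-dual, so assume that $v$ is maximal.

Let $e_i=(u_i,v)$, for $1\le i\le k$, be the edges from $K$ to $v$. For $i\ge2$, choose $z_i\in Z(Q)$ with restriction $e_i-e_1$ to these edges. The $z_i$ form a basis of $Z(Q)/Z(K)$.

If $w_M(e_i)\ne0$, then $M\in\mathcal M_v$ and $u_i\notin M$. In that case $F_M(z_i)$ is $-1$ if $u_1\in M$, and $0$ otherwise. The trace on the quotient is therefore

$$\sum_{M\in\mathcal M_v,\ u_1\in M}\ \sum_iw_M(e_i).$$

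If $K\subset M$, the inner sum is zero. Otherwise $K$ contains some $a\in\partial^-M$, and $R_M\subset[a,v]\subset Q$. Since $v\in\partial^+M$, the inner sum is then $\delta^-(M,v)$. By (5.1), (5.2) and Corollary 3.4, the trace on the quotient equals

$$h_v(\widehat K)-h_v(\widehat{u_1})=\Delta_vd(Q).$$

This completes the induction. ∎

## 6. The complete factorization

### 6.1. Detecting an indecomposable summand

**Lemma 6.1.** *Let $W$ be an indecomposable summand of $Z$. One of the following holds.*

1. *There are a convex set $Q$ and elements $p\ne q$, both minimal or both maximal in $Q$, with $\Delta_{p,q}d_W(Q)=\Delta_{p,q}g(Q)=1$.*
2. *$W\simeq J_{s,t}$ for some $s<t$.*

*In either case there is a triple $(Q,p,q)$ such that, for every indecomposable summand $W'$, the number $\Delta_{p,q}d_{W'}(Q)$ is $1$ if $W'\simeq W$ and $0$ otherwise.*

*Proof.* Suppose that $\Delta_{p,q}d_W(Q)\ne0$ for two minimal or two maximal elements of some $Q$. Choose $Q$ minimal for this pair.

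Assume that at least three components of $Q\setminus\{p,q\}$ are adjacent to both $p$ and $q$. By Lemma 2.1, $Z(Q)$ is then spanned by $Z(Q\setminus p)$, $Z(Q\setminus q)$ and the spaces $Z(Q\setminus K)$, where $K$ runs over these components. The sets $Q\setminus K$ are convex. Projecting onto $W$ and using minimality gives $\Delta_{p,q}d_W(Q)=0$, a contradiction.

Hence $\Delta_{p,q}g(Q)=1$, and (1) holds. By Krull–Schmidt and (2.3), this triple also satisfies the last assertion.

Suppose now that there is no such triple. By (2.3) and induction, each $W(Q)$ is spanned by the spaces $W(I)$ with $I$ an interval in $Q$. Take a minimal interval $[s,t]$ containing a nonzero $z\in W$. Put $S={\downarrow s}$ and $T={\uparrow t}$. We claim that

$$z\notin W(P\setminus S)+W(P\setminus T).$$

Assume that $z=z_1+z_2$, with $z_1\in W(P\setminus S)$ and $z_2\in W(P\setminus T)$. Then $z_1$ is supported in the convex set $({\downarrow t}\cup(P\setminus T))\setminus S$. Each interval of this set lies in $\downarrow t$ or in $P\setminus T$. Moving terms from $z_1$ to $z_2$, we may assume that $z_1\in W({\downarrow t}\setminus S)$.

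Then $z_2$ is supported in the convex set $P_{<t}\cap({\uparrow s}\cup(P\setminus S))$. Each interval of this set lies in $[s,t]\setminus t$, where $W$ vanishes, or in $P\setminus S$. So $z_2\in W(P\setminus S)$. It follows that $z\in W([s,t]\setminus s)=0$, which proves the claim.

Choose a linear form $\chi$ on $W$ with $\chi(z)=1$ which vanishes on $W(P\setminus S)+W(P\setminus T)$. A convex set not containing both $s$ and $t$ misses $S$ or $T$. So $w\mapsto\chi(w)z$ is an idempotent endomorphism of $W$, and $W\simeq J_{s,t}$.

To detect this summand, let $Q$ consist of $s$, $t$ and the components $M$ of $P\setminus(S\cup T)$ which meet $[s,t]$. This set is convex, $s$ and $t$ are extremal and nonadjacent in it, and $\Delta_{s,t}d_W(Q)=1$. The quotient in Lemma 2.1 is spanned by the image of $Z([s,t])$, and its coordinates are the forms $F_M$.

Thus, if $\Delta_{s,t}d_{W'}(Q)\neq0$, then some $z'\in W'([s,t])$ has $F_M(z')=1$ for one of these components. By (2.1), the map $w\mapsto F_M(w)z'$ is an idempotent endomorphism of $W'$. Hence $W'\simeq J_{s,t}$. ∎

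### 6.2. The main theorem

**Theorem 6.2.** *Let $P$ be a connected poset, and let $Z=W_1\oplus\dots\oplus W_r$ be a decomposition into indecomposable systems. Then*

$$N(P)=f_1\cdots f_r,\qquad f_j=f(P,W_j)\in\mathbb Q[x],$$

*and each $f_j$ is irreducible over $\mathbb C$. It has degree $\dim W_j$, and its vanishing orders are given by $d_{f_j}(Q)=\dim W_j(Q)$. The only factors that can be repeated are of the form $x_s-x_t$ with $s<t$.*

*Proof.* The factorization and the orders come from Theorem 4.1 and Corollary 4.4.

Let $f$ be a divisor of $f_j$ in $\mathbb C[x]$, and let $\pi$ be given by Theorem 5.1. Each diagonal block of $\pi$ is an endomorphism of an indecomposable system, so its minimal polynomial is a power of an irreducible polynomial. Its trace on an invariant subspace is therefore proportional to the dimension of that subspace. Hence

$$d_f=\sum_kc_k\,d_{W_k},$$

where we keep one $W_k$ from each isomorphism class, including $W_j$.

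Apply the triple which Lemma 6.1 attaches to $W_k$. It gives $c_k=\Delta_{p,q}d_f(Q)$, an integer. Proposition 3.3, applied to $f$ and to $f_j/f$, gives

$$0\le c_k\le\Delta_{p,q}d_{W_j}(Q).$$

So $c_k=0$ for $k\ne j$, and $c_j\in\{0,1\}$. Evaluating at $P$, we find that $\deg f$ is $0$ or $\deg f_j$. Thus $f_j$ is irreducible.

Finally, proportional factors have the same vanishing orders, so their summands are isomorphic by Lemma 6.1. A summand of type (1) occurs only once, since $\Delta_{p,q}g(Q)=1$. ∎

**Remark.** A disconnecting chain gives a splitting as follows. Fix one region. Given a cycle, replace its part outside that region by the flow on the chain with the same divergence. This defines a projection of the system $Z$. So the hypothesis of [BF, Theorem 7.1] is one way of satisfying our criterion.

## 7. Some applications

### 7.1. Irreducibility tests

Every convex set is an intersection of sets of the form $P\setminus{\downarrow v}$ and $P\setminus{\uparrow v}$. So $\operatorname{End}(Z)$ consists of the linear maps preserving $2n$ explicit subspaces. It can be computed by linear algebra in polynomial time.

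**Corollary 7.1.** *The polynomial $N(P)$ is irreducible if and only if the bilinear form $(\pi,\pi')\mapsto\operatorname{tr}(\pi\pi')$ on $\operatorname{End}(Z)$ has rank one.*

*Proof.* If $Z$ splits, two orthogonal idempotents show that the rank is at least two. If $Z$ is indecomposable, Lemma 6.1 gives a one-dimensional subquotient, on which each $\pi$ acts by a scalar $c(\pi)$. The map $\pi-c(\pi)$ is not invertible, hence is nilpotent. Therefore $\operatorname{tr}(\pi\pi')=c(\pi)c(\pi')\dim Z$. ∎

**Corollary 7.2.** *Suppose that $G$ is $2$-connected and contains a cycle. If $P\setminus({\downarrow s}\cup{\uparrow t})$ is connected for every edge $(s,t)$, then $N(P)$ is irreducible.*

*In particular, let $P$ be bipartite, meaning that each element is minimal or maximal. If $N(P)$ is reducible, then $G$ is disconnected by removing one vertex or the two ends of an edge.*

*Proof.* Let $e=(s,t)$, and let $z\in Z$ vanish on $e$. The part of $z$ on the edges meeting $\downarrow s$ can be completed to a cycle, using the connected set $P\setminus({\downarrow s}\cup{\uparrow t})$. So $z\in Z(P\setminus{\uparrow t})+Z(P\setminus{\downarrow s})$, and $\pi z$ vanishes on $e$ for every endomorphism $\pi$.

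Hence $(\pi z)_e=\lambda_ez_e$ for some scalars $\lambda_e$. These scalars are constant along each cycle of $G$, and any two edges lie on a common cycle. Thus $\pi$ is scalar and $Z$ is indecomposable.

In the bipartite case, ${\downarrow s}\cup{\uparrow t}=\{s,t\}$. ∎

So, for bipartite posets, repeated use of [BF, Theorem 7.1] and [BFLR, Corollary 8.3] finds all the irreducible factors.

### 7.2. The range of Greene's formula

**Theorem 7.3.** *For a connected poset $P$, the following are equivalent.*

1. *Greene's formula (1.1) holds.*
2. *$N(P)$ is a product of differences $x_s-x_t$ with $s<t$.*
3. *For every convex $Q$, the space $Z(Q)$ is spanned by cycles lying in intervals of $Q$.*
4. *There is no convex $Q$ with elements $p\ne q$, both minimal or both maximal in $Q$, such that two components of $Q\setminus\{p,q\}$ are adjacent to both $p$ and $q$.*

*Proof.* By Lemma 2.1, condition (4) says that $Z(Q)=Z(Q\setminus p)+Z(Q\setminus q)$ for all such triples. By induction this implies (3). Conversely, no interval of $Q$ contains both $p$ and $q$, so (3) implies (4).

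If (4) holds, Lemma 6.1 shows that every indecomposable summand is some $J_{s,t}$, which gives (2). If (2) holds, then $g=d_{N(P)}$ is a sum of functions $d_{J_{s,t}}$. These are killed by $\Delta_{p,q}$ for the triples in question, which gives (4).

Since $N(P)$ is a polynomial, (1) implies (2). Finally, suppose that $N(P)=\prod(x_s-x_t)^{m_{st}}$. By Lemma 3.1, $m_{st}=0$ for covers. For each interval $I$, comparing vanishing orders gives

$$\sum_{s<t\text{ in }I}m_{st}=g(I).$$

We also have $\sum_{s\le t\text{ in }I}\mu(s,t)=1$. Removing the diagonal terms and the covers, we see that the sum of $\mu(s,t)$ over the remaining pairs in $I$ is also $g(I)$. By induction on intervals, $m_{st}=\mu(s,t)$ for every pair $s<t$ which is not a cover. This is (1). ∎

### 7.3. A factor which does not come from an induced subposet

**Example 7.4.** Let $P$ be the poset on $\{1,\dots,9\}$ with covers

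$$1\lessdot2,3,4,\qquad 2\lessdot5,6,\qquad 3\lessdot6,7,\qquad 4,5,6,7\lessdot8,9.$$

Put $A(y)=\prod_{i=1}^3(x_i-y)$ and $B(y)=\prod_{i=4}^7(x_i-y)$. The poset $P\setminus9$ is planar, and (1.1) gives $N(P\setminus9)=(x_1-x_6)A(x_8)$.

Every linear extension of $P$ ends with $89$ or $98$. So $\Psi_P=(\Psi_{P\setminus9}-\Psi_{P\setminus8})/(x_8-x_9)$, and

$$N(P)=(x_1-x_6)\,D,\qquad D=\frac{A(x_8)B(x_9)-A(x_9)B(x_8)}{x_8-x_9}.$$

The numerator of $D$ has the form $(x_1-x_8)U-(x_1-x_9)V$, where $U$ and $V$ are coprime and free of $x_1$. Any common divisor of its two coefficients in $x_1$ divides both $(x_8-x_9)U$ and $(x_8-x_9)V$, hence divides $x_8-x_9$. Thus $D$ is primitive of degree one in $x_1$, and so it is irreducible.

The polynomial $D$ involves all nine variables, so it divides the numerator of no proper induced subposet. Hence $N(P)$ is reducible, but is not a product of numerators of proper induced subposets. For induced subposets, this answers the second question of [BF, §1.3.2] negatively.

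The same computation shows that $D$ is the numerator of the graph obtained by erasing the edge $(1,3)$. So this example does not settle the problem in §1.3.1.
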